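\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amsfonts,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{problem}{Problem}

\newcommand{\Rset}{\mathbb R}
\newcommand{\Zset}{\mathbb Z}
\newcommand{\bd}{\partial}
\newcommand{\rH}{\widetilde H}
\DeclareMathOperator{\inte}{int}
\DeclareMathOperator{\dist}{dist}

\title{\MakeUppercase{Balancing Distinct Weights on Skeletons}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Given a polyhedron containing the origin, we want to place prescribed weights
on its low-dimensional faces so that their barycenter is the origin.
We prove three results.
(1)~For a convex polyhedron in $\Rset^d$, the weights can be placed on the
$k$-skeleton whenever none of them exceeds a $1/\lceil d/k\rceil$ fraction of the
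total. This fraction is optimal for all $d>k\ge1$.
(2)~We determine exactly which weights can be placed on the $k$-skeleton of
every convex polyhedron in~$\Rset^d$, for a range of parameters that includes all
$d\le 3k+1$.
(3)~For equal weights convexity is unnecessary: the $k$-skeleton of any
polyhedron in $\Rset^{nk}$ containing the origin has $n$ points whose barycenter
is the origin.
\end{abstract}

\section{Introduction}

Our starting point is the following theorem of Barba et al.~\cite{barba14,barba22}.
Throughout, polyhedra are compact, and $w_1\ge w_2\ge\dots\ge w_n>0$ are weights
with sum~$W$. Several weights may occupy the same point.

\addtocounter{theorem}{-1}
\begin{theorem}[Barba et al.]
\label{thm:planar}
If $w_1\le W/2$, then the weights can be placed on the boundary of any compact
planar set containing the origin so that their barycenter is the origin.
\end{theorem}

In higher dimensions the natural place for the weights is the \emph{$k$-skeleton}
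$S_k(P)$ of a polyhedron~$P$, the union of its faces of dimension at most~$k$.
For $d,k\ge1$, we call the weights \emph{$(d,k)$-balanceable} if for every convex
polyhedron $P\subseteq\Rset^d$ containing the origin there are
$x_1,\dots,x_n\in S_k(P)$ with $w_1x_1+\dots+w_nx_n=0$. Writing $\oplus$ for the
Minkowski sum, this means that
\[
 WP=w_1S_k(P)\oplus w_2S_k(P)\oplus\dots\oplus w_nS_k(P)
\]
for every convex polyhedron $P\subseteq\Rset^d$. Dobbins~\cite{dobbins} proved
that $m$ \emph{equal} weights are $(mk,k)$-balanceable. His proof uses the
symmetry that permutes the weights. The case of distinct weights was raised
in~\cite{dobbins}, and again by Blagojevi\'c, Frick and Ziegler~\cite{bfz14} and
by Dobbins and Frick~\cite{df}.

\subsection*{Distinct weights}

In Section~\ref{sec:distinct} we prove the following common generalization of
Dobbins' theorem (the case $n=m$) and of Theorem~\ref{thm:planar} for convex
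polygons (the case $m=2$, $k=1$).

\begin{theorem}
\label{thm:main}
Suppose that $d\le mk$ for positive integers $m$ and $k$, and that $w_1\le W/m$.
Then for any convex polyhedron $P\subseteq\Rset^d$ containing the origin, the
weights can be placed on $S_k(P)$ so that their barycenter is the origin.
\end{theorem}

For instance, weights can be balanced on the \emph{edges} of a $d$-dimensional
convex polyhedron as soon as none of them exceeds $W/d$.

The theorem is sharp in two senses. For all $d>k$, the constant
$1/\lceil d/k\rceil$ in the condition on $w_1/W$ cannot be increased. Moreover,
for \emph{every} list of weights, the least $k$ for which it is
$(d,k)$-balanceable satisfies
\begin{equation}
\label{eq:leastk}
 \lfloor d/m\rfloor\le k\le\lceil d/m\rceil,
 \qquad\text{where } m=\lfloor W/w_1\rfloor .
\end{equation}

Our proof uses no equivariant topology. It includes a new proof of Dobbins'
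theorem, which treats all $m$ at once instead of reducing to primes.

\subsection*{Exact conditions}

By~\eqref{eq:leastk}, at most one value of $k$ is left undecided for given
weights and given~$d$. In Section~\ref{sec:exact} we obtain necessary and
sufficient conditions in the following cases.

\begin{theorem}
\label{thm:exact}
Let $m\ge2$ and $k\ge1$ be integers.
\begin{itemize}
\item[\rm(a)] If $(m-1)(k+1)\le d\le mk$, then the weights are
$(d,k)$-balanceable if and only if $w_1\le W/m$.
\item[\rm(b)] If $d=mk+1$ and $m\le\max\{k+1,3\}$, then the weights are
$(d,k)$-balanceable if and only if $w_1\le W/m$ and $w_m\le w_{m+1}+\dots+w_n$.
\end{itemize}
\end{theorem}

The case $d\le k$ being trivial, the values $m=2,3$ give a complete answer for all
$d\le3k+1$, and in particular in all dimensions up to four. We do not have a
complete answer for all pairs $(d,k)$.

Dobbins and Frick~\cite{df} asked which lists of $n$ weights are
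$(nk,k)$-balanceable. By~(a), for $k\ge n-1$ only equal weights are. By~(b), the
answer for $(n,k)=(3,1)$ consists of the multiples of $(t,1,1)$ with
$1\le t\le2$,\footnote{A remark in~\cite{dobbins} mentions a triangular prism as
a counterexample for the weights $1,1,1+\varepsilon$. It has to be read with
$\varepsilon<0$: there is no counterexample for $0\le\varepsilon\le1$.}
and for $(n,k)=(4,1)$ it is given by $w_1\le W/3$ and $w_3=w_4$.

\subsection*{Non-convex polyhedra}

Theorem~\ref{thm:planar} does not require convexity. In
Section~\ref{sec:nonconvex} we show that for equal weights the same is true in
every dimension. Here a \emph{polyhedron} is any finite union of convex polyhedra,
and a point belongs to its $k$-skeleton if the directions along which the
polyhedron is locally invariant there span at most $k$ dimensions.

\begin{theorem}
\label{thm:nonconvex}
Let $d=nk+r$ with $0\le r<n$. For any polyhedron $P\subseteq\Rset^d$ containing
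the origin, convex or not, there are $n-r$ points on $S_k(P)$ and $r$ points on
$S_{k+1}(P)$ such that the barycenter of these $n$ points is the origin.
\end{theorem}

For example, every point of a non-convex polyhedron in $\Rset^3$ is the
barycenter of three points on its edges. For convex~$P$,
Theorem~\ref{thm:nonconvex} is due to Barba et al.~\cite{barba22} when $n=2$, to
Dobbins~\cite{dobbins} when $r=0$, and to Dobbins and Frick~\cite{df} in general.

\subsection*{Related work}

The polyhedron of balanced placements that we use was introduced by
Dobbins~\cite{dobbins}. The dimension count in Lemma~\ref{lem:count} follows the
shorter proof of his theorem by Blagojevi\'c et al.~\cite{bfz14,bfz19}. Dobbins
and Frick~\cite{df} found $(n,1)$-balanceable lists of $n$ weights with two
distinct values by splitting into equal parts twice. They also showed that a
fixed list of $n$ weights, not all equal, fails to be $(nk,k)$-balanceable for
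large~$k$. Products of simplices serve as counterexamples
in~\cite{barba22,df}, as they do here.

Lemma~\ref{lem:kkm} is a homological form of the Knaster--Kuratowski--Mazurkiewicz
lemma. Building the input to such a lemma one dimension at a time is the method of
Aharoni and Haxell~\cite{ah} and of Meshulam~\cite{meshulam}. In our setting the
connectivity needed for this is not available in the first steps, and we replace
it by averaging over a chessboard complex. The averaging is related to the fact,
known from the colored Tverberg problem~\cite{bmz,vz}, that the $r\times(r-1)$
chessboard complex maps onto the boundary of a simplex with degree $(r-1)!$.

\section{Distinct weights}
\label{sec:distinct}

This section proves Theorem~\ref{thm:main}. From now on we normalize $W=1$, and we
write $[n]=\{1,\dots,n\}$ and $w(I)=\sum_{i\in I}w_i$. All chains and homology
groups have \emph{rational} coefficients. The balanced placements form a nonempty
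convex polyhedron
\[
 Q=\{\,(x_1,\dots,x_n)\in P^n \mid w_1x_1+\dots+w_nx_n=0\,\}.
\]
For $i\in[n]$ and $I\subseteq[n]$, let
\[
 X_i=\{\,x\in Q\mid x_i\in S_k(P)\,\},\qquad Y_I=\bigcup_{i\in I}X_i .
\]
These sets are unions of faces of~$Q$. We have to show that $X_1,\dots,X_n$ have a
common point.

For $x\in Q$, let $F_i$ be the smallest face of $P$ containing~$x_i$. The smallest
face of $Q$ containing $x$ is $G=Q\cap(F_1\times\dots\times F_n)$. Since $x$ is in
the relative interior of the product,
\begin{equation}
\label{eq:dim}
 \dim G=\sum_{i=1}^n\dim F_i-\dim(w_1F_1\oplus\dots\oplus w_nF_n)
 \ge\sum_{i=1}^n\dim F_i-d .
\end{equation}
The same count is valid for any target point in place of the origin.

\begin{lemma}
\label{lem:count}
If $k|I|\ge d$, then $Y_I$ is nonempty and $\rH_j(Y_I)=0$ for all $j\le|I|-2$.
\end{lemma}

\begin{proof}
If $x\in Q\setminus Y_I$, then \eqref{eq:dim} gives $\dim G\ge|I|(k+1)-d\ge|I|$.
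So $Y_I$ is a subcomplex of $Q$ containing the $(|I|-1)$-skeleton, and it has the
same homology as $Q$ up to degree $|I|-2$.
\end{proof}

Let $N_s$ be the simplicial complex of all subsets of $[n]$ of size at most~$s$,
with simplices oriented by the order of~$[n]$. A \emph{frame of order~$s$} is an
augmentation-preserving chain map $c$ from the simplicial chains of $N_s$ to the
singular chains of~$Q$ such that $c(I)$ is supported in $Y_I$ for every
simplex~$I$. If $|I|=s+1$, then $c(\bd I)$ is defined, and it is a reduced
$(s-1)$-cycle in~$Y_I$.

\begin{lemma}
\label{lem:kkm}
Let $c$ be a frame of order $s$, where $1\le s<n$. If $c(\bd I)$ is a boundary in
$Y_{[n]}$ for some $I$ of size $s+1$, then some $s+1$ of the sets $X_i$ have a
common point.
\end{lemma}

\begin{proof}
Suppose not. By compactness, there is $\varepsilon>0$ such that at most $s$ of the
functions $\max\{0,\varepsilon-\dist(x,X_i)\}$ are positive at any point~$x$.
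Dividing them by their sum gives the barycentric coordinates of a continuous map
$\varphi\colon Y_{[n]}\to N_s$.

For a nonempty simplex $J$ of $N_s$, let $U_J$ be the set of points of $N_s$ with a
positive coordinate in~$J$. It deformation retracts onto the simplex~$J$, so it is
acyclic, and it contains $\varphi(Y_J)$. Thus $J\mapsto U_J$ is an acyclic carrier
both for $\varphi_\#\circ c$ and for the inclusion of the simplicial chains of
$N_s$ into its singular chains. By the acyclic carrier theorem, the two are chain
homotopic. Hence $\bd I$ is homologous to $\varphi_\#c(\bd I)$, which is a
boundary. But $\bd I$ is a nonzero simplicial cycle of top dimension in~$N_s$, a
contradiction.
\end{proof}

A frame of order $s$ extends to order $s+1$ if $\rH_{s-1}(Y_I)=0$ for all $I$ of
size $s+1$: we let $c(I)$ be a chain in $Y_I$ with boundary $c(\bd I)$. Once we
have a frame of order $n\ge2$, Lemma~\ref{lem:kkm} with $s=n-1$ gives a point in
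all the~$X_i$. Lemma~\ref{lem:count} takes care of the large sets~$I$. The next
lemma deals with the small ones, and it is where the size of the weights matters.

\begin{lemma}
\label{lem:chess}
Let $1\le s<n$ and $w_1\le t\le1/s$. Suppose that
\[
 t(y_1+\dots+y_s)+(1-st)z=0
\]
for some $y_1,\dots,y_s\in S_k(P)$ and $z\in P$. Then there is a frame of
order~$s$.
\end{lemma}

\begin{proof}
Let $\sigma\colon I\to[s]$ be an injection, where $\emptyset\ne I\subseteq[n]$.
Put the weight $w_i$ at $y_{\sigma(i)}$ for each $i\in I$, and put all other
weights at
\[
 \frac1{1-w(I)}\Bigl(\,\sum_{i\in I}(t-w_i)\,y_{\sigma(i)}
 +\sum_{j\in[s]\setminus\sigma(I)}t\,y_j+(1-st)z\Bigr).
\]
This is a convex combination of points of~$P$, and the barycenter of all the
weights is the origin. So we have defined a point $q_\sigma\in Q$.

Viewed as subsets of $[n]\times[s]$, the injections are the simplices of the
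\emph{chessboard complex}~$B$. Define $f\colon B\to Q$ by sending the barycenter
of $\sigma$ to $q_\sigma$ and extending affinely over the barycentric subdivision.
Consider a simplex $\sigma_0\subset\dots\subset\sigma_j$ in the subdivision of
$\sigma\colon I\to[s]$, and let $i$ be in the domain of~$\sigma_0$. All of
$q_{\sigma_0},\dots,q_{\sigma_j}$ place $w_i$ at $y_{\sigma(i)}$, so their convex
hull lies in~$X_i$. Therefore $f$ maps the simplex $\sigma$ into~$Y_I$.

We order the vertices of each $\sigma$ by the order of its domain, and set
\[
 \tau(I)=\frac{(s-|I|)!}{s!}\sum_{\sigma\colon I\to[s]}\sigma ,
\]
the average of all injections with domain~$I$. For $i\in I$, every injection
defined on $I\setminus\{i\}$ has exactly $s-|I|+1$ extensions to~$I$. It follows
that $\bd\tau(I)=\tau(\bd I)$ and that $\tau$ preserves the augmentation. Hence
$f_\#\circ\tau$ is a frame of order~$s$.
\end{proof}

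We can now prove Theorem~\ref{thm:main}. If $m=1$ then $S_k(P)=P$, so let $m\ge2$.

We begin with the special case of $n=m$ equal weights. Let $s$ be the largest
number of the sets $X_i$ that have a common point. By Lemma~\ref{lem:count} we have
$s\ge1$. Suppose that $s<m$. The common point provides $y_1,\dots,y_s$ as in
Lemma~\ref{lem:chess}, with $t=1/m$ and with $z$ the average of its other
coordinates. So there is a frame of order~$s$. Since $s-1\le m-2$,
Lemma~\ref{lem:count} gives $\rH_{s-1}(Y_{[m]})=0$. By Lemma~\ref{lem:kkm}, some
$s+1$ of the sets have a common point, contrary to the choice of~$s$. Thus there
are $y_1,\dots,y_m\in S_k(P)$ with sum zero.

Now take arbitrary weights with $w_1\le1/m$, so that $n\ge m$.
Lemma~\ref{lem:chess}, applied to the points just found with $s=m-1$, $t=1/m$ and
$z=y_m$, gives a frame of order $m-1$ for these weights. By
Lemma~\ref{lem:count} we have $\rH_{|I|-2}(Y_I)=0$ whenever $|I|\ge m$. The frame
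therefore extends step by step to order~$n$, and Theorem~\ref{thm:main} follows.

\subsection*{Optimality}

\begin{proposition}
\label{prop:necessary}
Suppose that the weights are $(d,k)$-balanceable.
\begin{itemize}
\item[\rm(a)] If $m\ge2$ and $d\ge(m-1)(k+1)$, then $w_1\le W/m$.
\item[\rm(b)] If $1\le m\le n$ and $d>mk$, then $w_m\le w_{m+1}+\dots+w_n$.
\end{itemize}
\end{proposition}

\begin{proof}
(a) Let $T$ be an $(m-1)$-simplex with centroid at the origin, and let
$P=T^{k+1}$ (multiplied by a cube, if we want the dimension to be exactly~$d$).
Since $x_1\in S_k(P)$, its component in one of the $k+1$ factors is a vertex
of~$T$. The corresponding barycentric coordinate of $\sum_iw_ix_i$ is at
least~$w_1$, and it equals~$1/m$.

(b) Suppose that $w_{m+1}+\dots+w_n<u<w_m$ for some~$u$. Take the cube $[0,1]^d$
with target point $(u,\dots,u)$. If $x_1,\dots,x_m$ all had entries in $\{0,1\}$ in
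some coordinate, then this coordinate of the barycenter would be at least $w_m$ or
at most $w_{m+1}+\dots+w_n$. So in each coordinate one of these $m$ points has an
entry strictly between $0$ and~$1$. A point of the $k$-skeleton has at most $k$
such entries, and thus $d\le mk$.
\end{proof}

Let $d>k$ and $m=\lceil d/k\rceil$. By~(b), applied with $m-1$, the $m$ weights
proportional to $1,\dots,1,1-\varepsilon$ are not $(d,k)$-balanceable for
$0<\varepsilon<1$. They have $w_1/W=1/(m-\varepsilon)$, so the constant in
Theorem~\ref{thm:main} is optimal.

The upper bound in~\eqref{eq:leastk} is Theorem~\ref{thm:main}. For the lower
bound, $k<\lfloor d/m\rfloor$ means $d\ge m(k+1)$. Then (a) gives $w_1\le W/(m+1)$,
which is false for $m=\lfloor W/w_1\rfloor$.

\subsection*{Algorithmic aspects}

Let $m=\lceil d/k\rceil$. If $n\ge2m$, the two lightest weights have sum at most
$W/m$, and merging them preserves the hypothesis of Theorem~\ref{thm:main}. Hence
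there is always a solution that uses at most $2m-1$ locations. For fixed~$d$, it
can be found in polynomial time by solving one linear program for each tuple of at
most $2m-1$ faces of dimension at most~$k$. We do not know an efficient algorithm
when $d$ is part of the input.

\section{Exact conditions}
\label{sec:exact}

We turn to Theorem~\ref{thm:exact}. Part~(a) follows from Theorem~\ref{thm:main}
and Proposition~\ref{prop:necessary}(a). In part~(b) we have $m\le k+2$, that is,
$(m-1)(k+1)\le mk+1$, so both conditions are necessary by
Proposition~\ref{prop:necessary}.

To show that they are sufficient, let $d=mk+1$, $w_1\le1/m$ and
$w_m\le w_{m+1}+\dots+w_n$. In particular $n>m$. We may assume that $P$ is
$d$-dimensional, since otherwise Theorem~\ref{thm:main} applies. By the theorem of
Dobbins and Frick~\cite{df} (the convex case of Theorem~\ref{thm:nonconvex}), there
are points with
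\begin{equation}
\label{eq:sites}
 y_1+\dots+y_m=0,\qquad y_1,\dots,y_{m-1}\in S_k(P),\quad y_m\in P .
\end{equation}
So Lemma~\ref{lem:chess} gives a frame of order $m-1$, and Lemma~\ref{lem:count}
applies to all sets of size at least $m+1$. Only the sets of size $m$ can obstruct
the extension, and the obstruction has a geometric meaning.

\begin{lemma}
\label{lem:obstruction}
Let $d=mk+1$ and $2\le m=|I|<n$. If $\rH_{m-2}(Y_I)\ne0$, then there are
$(k+1)$-faces $F_i$ of $P$, for $i\in I$, such that
\begin{equation}
\label{eq:trap}
 -(1-w(I))P\subseteq\inte A,\qquad\text{where } A=\bigoplus_{i\in I}w_iF_i .
\end{equation}
\end{lemma}

\begin{proof}
By~\eqref{eq:dim}, the faces of $Q$ not contained in $Y_I$ have dimension at least
$m(k+1)-d=m-1$. Hence the cellular homology group
$H_{m-1}(Q,Y_I)\cong\rH_{m-2}(Y_I)$ is generated by the $(m-1)$-faces not
contained in~$Y_I$. Let $G$ be one whose class is nonzero, and apply
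\eqref{eq:dim} to a point in its relative interior. As equality holds, $F_i$ is a
$(k+1)$-face for $i\in I$, the other $F_j$ are vertices, and $A$ is
$d$-dimensional. Let $F=\prod_{i\in I}F_i$. The map
$(x_i)\mapsto\sum_{i\in I}w_ix_i$ takes the relative interior of $F$
onto~$\inte A$.

For a vertex $v=(v_j)_{j\notin I}$ of $P^{n-m}$, let $G_v=Q\cap(F\times\{v\})$.
Call $v$ \emph{inner} if $-\sum_{j\notin I}w_jv_j\in\inte A$. If $v$ is inner, then
$G_v$ is an $(m-1)$-face not contained in~$Y_I$. Otherwise $G_v\subseteq Y_I$. The
face $G$ itself is $G_v$ for an inner vertex~$v$.

Let $e$ be an edge of $P^{n-m}$ from an inner vertex $v$ to a vertex~$v'$. Then
$Q\cap(F\times e)$ is an $m$-face of~$Q$. Its boundary lies in the boundary of
$F\times e$, and hence in $Y_I\cup G_v\cup G_{v'}$. In $H_{m-1}(Q,Y_I)$ we
therefore have $[G_v]=\pm[G_{v'}]$ if $v'$ is inner, and $[G_v]=0$ if it is not.
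Since $[G]\ne0$ and the graph of $P^{n-m}$ is connected, all vertices are inner.
The vertices $(u,\dots,u)$, with $u$ a vertex of~$P$, now give~\eqref{eq:trap}.
\end{proof}

Suppose first that $m\le k+1$. We claim that \eqref{eq:trap} is impossible. Let
$\ell$ be the largest index in~$I$, so that
\[
 w_\ell\le w_m\le w_{m+1}+\dots+w_n\le1-w(I).
\]
The dimensions of the faces $F_i$ with $i\in I\setminus\{\ell\}$ add up to
$(m-1)(k+1)<d$, so some nonzero linear function $h$ is constant on each of them.
Writing $|h(K)|$ for the length of the interval $h(K)$, we get
\[
 |h(A)|=w_\ell\,|h(F_\ell)|\le(1-w(I))\,|h(P)|,
\]
which contradicts~\eqref{eq:trap}. Thus the frame extends to order~$n$, and we are
done.

The remaining case is $m=3$, $k=1$, $d=4$. Put $\alpha=w_1$, $\beta=w_2$ and
$\gamma=1-\alpha-\beta$. We may assume that \eqref{eq:trap} holds for some
$I=\{i,j,\ell\}$. Applying it to a point of~$F_\ell$, we see that a weight
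$1-w_i-w_j\ge\gamma$ on the $2$-face $F_\ell$ can be balanced by a weight
$w_i+w_j\le\alpha+\beta$ in~$P$. As $P$ is convex and contains the origin, there
are points with
\begin{equation}
\label{eq:start}
 (\alpha+\beta)u+\gamma z_0=0,\qquad u\in P,\quad z_0\in S_2(P).
\end{equation}

Suppose that $-\alpha y/(1-\alpha)\in\bd P$ for some $y\in S_1(P)$. Then we put
$w_1$ at~$y$, and balance the other weights about $-\alpha y/(1-\alpha)$ on the
edges of a facet. This is possible by the case $m=2$, $k=1$ proved above, because
$w_2\le1/3\le(1-w_1)/2$ and $w_3\le w_4+\dots+w_n$. So suppose that there is no
such~$y$. By~\eqref{eq:sites} we have $-\alpha y_1/(1-\alpha)\in P$. Since $S_1(P)$
is connected and its convex hull is~$P$,
\begin{equation}
\label{eq:deep}
 -\alpha y/(1-\alpha)\in\inte P\qquad\text{for all } y\in P .
\end{equation}

It suffices to balance $\alpha$ and $\beta$ on $S_1(P)$ against $\gamma$ on
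$S_2(P)$, for then Theorem~\ref{thm:main} splits $\gamma$ into $w_3,\dots,w_n$ on
the edges of a $2$-face. Let $Q'$ be the polyhedron of balanced placements of
$\alpha,\beta,\gamma$, and let $X'_1,X'_2,X'_3$ be the subcomplexes given by
$x_1\in S_1(P)$, $x_2\in S_1(P)$ and $x_3\in S_2(P)$, respectively.
By~\eqref{eq:dim}, their union contains the $2$-skeleton of~$Q'$.

We first show that $X'_1$ meets $X'_3$. Consider the convex polyhedron
\[
 R=\{\,(x,s)\in P\times[0,\beta]\mid -(\alpha x+su)\in(1-\alpha-s)P\,\},
\]
and write $z=-(\alpha x+su)/(1-\alpha-s)$. The slice of $R$ at a fixed $s$ is a
polyhedron of placements $(x,z)$ of two weights with a given barycenter.
By~\eqref{eq:dim}, each of its vertices has $x\in S_1(P)$ or $z\in S_2(P)$.
By~\eqref{eq:start}, the slice at $s=\beta$ has a point with $z\in S_2(P)$, and so
it has such a vertex. The slice at $s=0$ is nonempty, so there is a path of edges
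of $R$ from this vertex along which $s$ decreases strictly to~$0$. Every point of
the path is a vertex of its slice, and at the end $z\in\inte P$
by~\eqref{eq:deep}. Both conditions being closed, some point of the path has
$x\in S_1(P)$ and $z\in S_2(P)$. With $x'=(su+(\beta-s)z)/\beta$ we get
$(x,x',z)\in X'_1\cap X'_3$.

Let $x''=((\alpha-\beta)x+\beta x')/\alpha$. Then $(x'',x,z)\in X'_2\cap X'_3$, and
the segment joining this point to $(x,x',z)$ lies in~$X'_3$. By~\eqref{eq:sites}
we can put $\alpha$ at $y_1$ and $\beta$ at~$y_2$, so $X'_1$ meets~$X'_2$. Finally,
by~\eqref{eq:deep} and $\beta\le\alpha$, each of the compact sets $X'_1$ and $X'_2$
projects onto $S_1(P)$ with convex fibers, so each is a connected complex. We
obtain a closed curve made of three arcs, lying in $X'_1$, $X'_2$ and $X'_3$. A
point on each arc and the three paths between these points form a frame of order
two for the sets~$X'_i$. The curve bounds in the union of the~$X'_i$, which
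contains the $2$-skeleton of~$Q'$. The proof of Lemma~\ref{lem:kkm} used only that
the sets are compact, so $X'_1\cap X'_2\cap X'_3\ne\emptyset$. This proves
Theorem~\ref{thm:exact}.

The first case that we leave open is the following.

\begin{problem}
Which weights are $(5,1)$-balanceable?
\end{problem}

\section{Non-convex polyhedra}
\label{sec:nonconvex}

Let $P\subseteq\Rset^d$ be a finite union of convex polyhedra. We define its faces
in the manner of Nef~\cite{nef}. Near a point $x\in P$, the set $P$ coincides with
a unique cone $K_x$ with apex~$x$. Let $L(x)$ be the largest linear subspace with
$K_x\oplus L(x)=K_x$, so that $x+L(x)$ is the set of all apexes of~$K_x$. The
\emph{open face} of $x$ is
\[
 F(x)=\{\,y\in P\mid K_y=K_x\,\}.
\]
It is a relatively open subset of $x+L(x)$, possibly disconnected. The skeleton
$S_k(P)$ is the union of the open faces of dimension at most~$k$. For convex $P$
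this is the usual skeleton, and in general it is contained in the $k$-skeleton of
every triangulation of~$P$. We need three elementary properties.

\begin{itemize}
\item[(i)] \emph{There are finitely many open faces, and their closures are
polyhedra.} Indeed, $K_x$ depends only on the cell containing $x$ in the
arrangement of the hyperplanes that define~$P$.
\item[(ii)] \emph{If $y\in P$ is close enough to $x$, then $F(y)=F(x)$ or
$\dim F(y)>\dim F(x)$.} Here $K_y$ is the local cone of $K_x$ at~$y$. It equals
$K_x$ if $y-x\in L(x)$, and in any case $L(y)$ contains $L(x)$ and $y-x$. In
particular, $S_k(P)$ is closed.
\item[(iii)] \emph{For an open face $F$, we have $S_k(\overline F)\subseteq S_k(P)$.}
For $y\in P$ near $x\in\overline F$ and small $v\in L(x)$ we have
$K_{y+v}=K_y+v=K_y$. So $F$, and hence $\overline F$, is invariant along $L(x)$
near~$x$.
\end{itemize}

We now prove Theorem~\ref{thm:nonconvex}. The skeletons of the set of balanced
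placements may be disconnected, so Lemma~\ref{lem:count} is not available. We
combine the distance map of Blagojevi\'c et al.~\cite{bfz19} with one further map
for each higher dimension, in the style of Sarkaria's inequality
(see~\cite{matousek}).

Assume first that $n=p$ is prime and $d\le pk$, where $k\ge1$. We look for $p$
points on $S_k(P)$ with sum zero. By~(iii), we may replace $P$ by the closure of
the open face of the origin, and $\Rset^d$ by its span. So we assume that the
origin is in the interior of~$P$, and that $d>k$, as otherwise it lies in~$S_k(P)$.
The set of barycenters of $p$ points of $S_k(P)$ is closed, so we may move the
target point slightly. Thus we also assume that the origin is not in the affine
hull of any open face of dimension less than~$d$.

Let $E=\{\,x\in(\Rset^d)^p\mid x_1+\dots+x_p=0\,\}$, a space of dimension
$D=(p-1)d$. The group $\Zset_p$ acts on $E$ by cyclic shifts, freely outside the
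origin. The set $\Omega=E\cap(\inte P)^p$ is a bounded invariant open neighborhood
of the origin in~$E$. On its boundary $Z=\bd\Omega\subseteq P^p$ we define
\[
 \delta(x)=\dim F(x_1)+\dots+\dim F(x_p)\le pd-1 .
\]
Suppose that the desired points do not exist.

Let $U=\{\,t\in\Rset^p\mid t_1+\dots+t_p=0\,\}$, and let $f_0\colon Z\to U$ be the
orthogonal projection of the vector of distances $\dist(x_i,S_k(P))$. This map is
equivariant. If $\delta(x)<d+p$, then $\delta(x)<p(k+1)$, so one of the distances
is zero. They are not all zero, and thus $f_0(x)\ne0$.

Next consider a level $j$ with $d+p\le j\le pd-1$. There are $M=pd-d-p\ge0$ such
levels. The set where $\delta=j$ is a finite disjoint union of pieces
$Z\cap(F_1\times\dots\times F_p)$, where the $F_i$ are open faces. By~(ii), none of
these pieces meets the closure of another. No nonempty piece has $F_1=\dots=F_p$,
because this face would have dimension less than $d$ and the origin in its affine
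hull. Since $p$ is prime, $\Zset_p$ permutes the nonempty pieces freely. Let $B_j$
be the union of one piece from each orbit. Define $f_j\colon Z\to\Rset^p$, with
coordinates indexed by $g\in\Zset_p$, by
\[
 f_j(x)_g=\max\Bigl\{0,\ \min_{h\ne g}\dist(x,hB_j)-\dist(x,gB_j)\Bigr\},
\]
and set $f_j=0$ if $B_j$ is empty. This map is continuous and equivariant, and it
is nonzero wherever $\delta=j$. At most one of its coordinates is positive, so its
values lie in the union $C$ of the $p$ nonnegative coordinate half-axes.

Together, $f_0$ and the $f_j$ form a nowhere vanishing equivariant map
$Z\to U\times C^M$. Normalizing it, we map $Z$ to the set $X$ of unit vectors in
$U\times C^M$. This is a finite free $\Zset_p$-complex of dimension
$p-2+M=D-2$. The unit sphere of $E$ is $(D-2)$-connected, so there is an
equivariant map from $X$ to this sphere, and it is null-homotopic as an ordinary
map. The composition $\psi\colon\bd\Omega\to E\setminus\{0\}$ is equivariant and
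has Brouwer degree zero.

On the other hand, the $\Zset_p$-version of Borsuk's theorem says that every
equivariant map $\bd\Omega\to E\setminus\{0\}$ has degree $1$ modulo~$p$. To recall
the reason, extend $\psi$ equivariantly over $\Omega$ so that it is the identity
near the origin. The action is free elsewhere, so an equivariant perturbation makes
all zeros nondegenerate. The zeros other than the origin then come in orbits of $p$
zeros of the same sign. This contradiction settles the prime case.

For general $n$ and $d\le nk$ we use induction on~$n$, as in~\cite{dobbins}. The
case $n=1$ is trivial. If $n=pq$ with $p$ prime, the origin is the barycenter of
$p$ points of $S_{qk}(P)$. Each of them lies in an open face $F$ of dimension at
most~$qk$. By the induction hypothesis in the affine hull of~$F$, it is the
barycenter of $q$ points of $S_k(\overline F)\subseteq S_k(P)$. This proves the
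theorem for $r=0$.

For $r>0$ we use the product trick of Dobbins and Frick~\cite{df}. Let $T$ be a
simplex of dimension $n-r$. Place the origin in $T$ so that its last barycentric
coordinate is $(r+\frac12)/n$ and the other $n-r$ are equal, hence less than~$1/n$.
Among $n$ points of $T$ with barycenter at the origin, only the last vertex can
occur as a vertex, and it occurs at most $r$ times. By the case already proved,
the $(k+1)$-skeleton of $P\times T\subseteq\Rset^{n(k+1)}$ contains $n$ points
$(x_i,t_i)$ with sum zero. Local cones of a product are products of local cones, so
the dimensions of the open faces add. Thus every $x_i$ lies in $S_{k+1}(P)$, and
$x_i\in S_k(P)$ whenever $t_i$ is not a vertex. This happens for at least $n-r$
indices, and Theorem~\ref{thm:nonconvex} is proved.

This proof needs equal weights, while the proof of Theorem~\ref{thm:main} needs
convexity. We do not know whether both assumptions can be dropped at once, as they
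can in the plane.

\begin{problem}
Does Theorem~\ref{thm:main} hold for non-convex polyhedra?
\end{problem}

\end{document}
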